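# The folded spinning string as the ground state of strings on $\mathbb R\times S^3$ and of the $SU(2)$ spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classic spinning string test of AdS/CFT compares a chosen string solution with a chosen solution of the continuum Bethe equations. We turn it into a theorem about the bottom of both spectra. On the string side we prove that the folded string is the unique classical closed string of least energy on $\mathbb R\times S^3$ at given angular momenta $J_1\ge J_2>0$, for every value of $\lambda/J^2$. On the gauge theory side we prove that the lowest planar one-loop anomalous dimension in the $SU(2)$ sector tends to the folded string value at every filling fraction, for even and odd magnon number alike. This follows from a complete description of the Heisenberg spectrum at energies of order $1/L$. The limits of the exact transfer matrix eigenvalues are precisely the monodromy traces of classical Landau–Lifshitz configurations of finite energy. No assumption on Bethe roots is made.

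## 1 Introduction

The AdS/CFT correspondence [1] equates string energies on $AdS_5\times S^5$ with scaling dimensions in $\mathcal N=4$ super Yang–Mills theory. Large charges made this testable for unprotected states [2]. Frolov and Tseytlin found folded and circular strings whose energies can be expanded in $\lambda/J^2$ [3], and Minahan and Zarembo identified the one-loop dilatation operator with a Heisenberg chain [4]. The string energies were then reproduced from the thermodynamic limit of the Bethe equations [5, 6]. This matching is the central result presented in Plefka's review [7].

Much has been learned since. Kruczenski obtained the Landau–Lifshitz model from both theories by a coherent state argument [8]. Kazakov, Marshakov, Minahan and Zarembo matched general finite-gap curves to the continuum Bethe equations [9]. The three-loop discrepancy discussed in [7] is now attributed to the dressing phase [10], and the quantum spectral curve describes individual planar levels at any coupling [11].

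These methods compute the energy of a state once the state has been specified. They leave two questions about the original test open.

The first is whether the compared states are the lowest ones. The two-cut solution was identified as the ground state in [5] under the assumption, supported by numerics, that the mode numbers $\pm1$ remain favourable at finite filling. That solution needs an even number of magnons. For an odd number at half filling the roots look quite different, and the equality of the limiting energies rested on numerical evidence. The folded string, in turn, was found to be lowest by comparison with other explicit solutions [3].

The second question is which classical curves are limits of true eigenstates. Bargheer, Beisert and Gromov [12] studied this for one and two cuts and found evidence that all admissible curves are.

We settle the first question on both sides, and the second for every curve that belongs to a classical spin configuration. Section 2 states the results. Section 3 solves the classical minimization problems, and section 4 takes the limit of the quantum chain.

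Macroscopic Bethe states of the ferromagnet go back to Sutherland [13] and to Dhar and Shastry [14]. A more recent semiclassical treatment is [15]. The rigorous results on spin waves in this chain that we know of concern other regimes, such as the free energy or two-magnon dynamics [16].

## 2 The setup

The worldsheet coordinate is $x\in\mathbb R/2\pi\mathbb Z$, and $\langle f\rangle$ is the average over $x$. All loops are of class $H^1$, that is, they have a square integrable derivative.

### 2.1 Strings on $\mathbb R\times S^3$

In conformal gauge with $t=\kappa\tau$, a string is specified by a loop $\psi=(z,w)\in S^3\subset\mathbb C^2=\mathbb R^4$ and a tangent momentum $p$. The Virasoro constraints read $|p\pm\psi'|=\kappa$, and the energy is $E=\sqrt\lambda\,\kappa$. A dot denotes the real scalar product.

The angular momenta are $J_i=\sqrt\lambda\,\mathcal J_i$, where $\mathcal J_1\ge\mathcal J_2$ are the two singular values of $\mathbf J=\langle p\wedge\psi\rangle\in so(4)$. The Cartan components of $\mathbf J$ are $\mathcal J_z=\langle\mathrm{Im}\,\bar zp_z\rangle$ and $\mathcal J_w=\langle\mathrm{Im}\,\bar wp_w\rangle$.

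Let $\mathrm K,\mathrm E$ be the complete elliptic integrals with parameter $q\in(0,1)$. The folded string [3, 7] is

$$\psi=(\cos\theta,\sin\theta),\qquad \sin\theta=\sqrt q\,\mathrm{sn}\frac{2\mathrm Kx}{\pi},\qquad p=i(\omega_1z,\omega_2w),\qquad \omega_2^2-\omega_1^2=\frac{4\mathrm K^2}{\pi^2}.\tag{1}$$

We define a function $e_f$ on $(0,1)$ by

$$\beta=\langle\sin^2\theta\rangle=1-\frac{\mathrm E}{\mathrm K},\qquad e_f(\beta)=\langle\theta'^2\rangle=\frac4{\pi^2}\,\mathrm K\,\big(\mathrm E-(1-q)\mathrm K\big).\tag{2}$$

Differentiation gives $d\beta/dq>0$ and $de_f/d\beta=4\mathrm K^2/\pi^2$. Thus $e_f$ is increasing and convex, with $e_f(0^+)=0$. Since $e_f(\frac12)=0.7120\ldots<\frac89$ [5], we have

$$e_f(\beta)<\tfrac{16}9\beta<1\qquad\text{for }0<\beta\le\tfrac12.\tag{3}$$

The energy of the folded string can be written as

$$\kappa_f^2=\min_{0<\beta<1}\Big[\frac{\mathcal J_1^2}{1-\beta}+\frac{\mathcal J_2^2}{\beta}+e_f(\beta)\Big].\tag{4}$$

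Indeed, put $\omega_1=\mathcal J_1/(1-\beta)$ and $\omega_2=\mathcal J_2/\beta$. The bracket is then $\langle|p|^2+|\psi'|^2\rangle$, and its stationarity is the last relation in (1). The minimum is unique and lies at $\beta<\frac12$.

### 2.2 The spin chain

In the $SU(2)$ sector at length $L$, the planar one-loop anomalous dimensions are $\frac{\lambda}{2L}$ times the eigenvalues of [4]

$$\hat h=\frac L{4\pi^2}\sum_{j=1}^Lh_{j,j+1},\qquad h_{ij}=\tfrac12(1-\vec\sigma_i\cdot\vec\sigma_j).$$

Here $1-h_{ij}$ exchanges the spins $i$ and $j$. The shift $U$ sends $\psi_1\otimes\dots\otimes\psi_L$ to $\psi_2\otimes\dots\otimes\psi_L\otimes\psi_1$ and has eigenvalues $e^{iP}$. Operators in the representation $[M,L-2M,M]$ are the highest weight states with spin $S=L/2-M$ and $P=0$.

We normalize the transfer matrix as

$$T(\zeta)=\mathrm{Tr}_0\prod_{j=1}^L\Big(1+\frac{i\pi\zeta}L\,\vec\sigma_0\cdot\vec\sigma_j\Big)=\sum_rt_r\zeta^r.$$

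The $t_r$ are Hermitian. They commute with each other and with $\hat h$, $U$ and $SU(2)$ [17]. Since $\|t_r\|\le2(3\pi)^r/r!$, convergence of all coefficients is equivalent to locally uniform convergence in $\zeta$.

A classical configuration is a loop $n=\psi^\dagger\vec\sigma\psi\in S^2$ with a periodic lift $\psi\in S^3$. Its energy, momentum (modulo $2\pi$) and monodromy trace are

$$e[n]=\tfrac14\langle|n'|^2\rangle,\qquad P[n]=\oint\mathrm{Im}\,\psi^\dagger\psi'\,dx,\qquad T_n(\zeta)=\mathrm{Tr}\,\mathrm{Pexp}\,\frac{i\zeta}2\oint n\cdot\vec\sigma\,dx=\sum_rt_r[n]\zeta^r.$$

In both traces the position increases from left to right. The spectral curve of $n$ is $\eta+\eta^{-1}=T_n(\zeta)$. The filling fraction $\alpha$ is defined by $|\langle n\rangle|=1-2\alpha$, and

$$t_2=-\frac{\pi^2}{L^2}\big(4S(S+1)-3L\big),\qquad t_2[n]=-\pi^2|\langle n\rangle|^2.\tag{5}$$

### 2.3 The results

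**(A)** *Every classical closed string on $\mathbb R\times S^3$ with $J_1\ge J_2>0$ has $E\ge\sqrt\lambda\,\kappa_f$. Equality holds only for the folded string, up to $O(4)$ and shifts of $x$.*

**(B)** *Let $L\to\infty$ with $M/L\to\alpha\in(0,\frac12]$. The lowest one-loop anomalous dimension of the length $L$ operators in $[M,L-2M,M]$ is*

$$\gamma_{\min}=\frac\lambda{2L}\big(e_f(\alpha)+o(1)\big).$$

*The finite limit points of the spectrum of $\hat h$ in these sectors form exactly the half-line $[e_f(\alpha),\infty)$.*

**(C)** *A triple $(e,P,T)$ with $e<\infty$ is a limit of joint eigenvalues of $\hat h$, momentum and transfer matrix as $L\to\infty$ if and only if some loop $n$ satisfies*

$$e\ge e[n],\qquad P=P[n],\qquad T=T_n.$$

*If $n$ is neither constant nor a uniformly traversed circle, the eigenstates may be taken in any prescribed sectors $S_L\in\{\frac L2,\frac L2-1,\dots\}$, $P_L\in\frac{2\pi}L\mathbb Z$ with $2S_L/L\to|\langle n\rangle|$ and $P_L\to P[n]$.*

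For $J=J_1+J_2\gg\sqrt\lambda$, eq. (4) gives $E=J+\frac\lambda{2J}e_f(J_2/J)+\dots$. So (A) and (B) say that the least string energy and the least operator dimension agree at order $\lambda/J$.

## 3 Spinning strings of least energy

Fix $\mathcal J_1\ge\mathcal J_2>0$. We call a pair of numbers *admissible* if the larger is at least $\mathcal J_1$ and the smaller is at least $\mathcal J_2$. We drop the Virasoro constraints and consider

$$F=\max_\pm\langle|p\pm\psi'|^2\rangle=\mathcal H+2|\mathcal P|,\qquad\mathcal H=\langle|p|^2+|\psi'|^2\rangle,\qquad\mathcal P=\langle p\cdot\psi'\rangle.$$

A physical string has $F=\kappa^2$. We minimize $F$ over all $(\psi,p)\in H^1\times L^2$ with $p$ tangent and with admissible singular values of $\mathbf J$. A minimizer exists, because $F$ is coercive and weakly lower semicontinuous and the constraints are weakly closed. It has $F\le\kappa_f^2$. Its $\mathbf J$ is invertible, so $\psi$ and $p$ do not lie in a fixed two-plane.

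### 3.1 A Fourier estimate

Suppose that $(z,p_z)$ contains only Fourier modes in $r_z+N\mathbb Z$, that $(w,p_w)$ contains only modes in $r_w+N\mathbb Z$, and that $(\mathcal J_z,\mathcal J_w)$ is admissible. We claim that $F>\kappa_f^2$ in two cases:

- (a) both residues are nonzero modulo $N$;
- (b) exactly one residue is nonzero and $N\ge3$.

In case (a) we have $\langle|\psi'|^2\rangle\ge1$ and $\langle|p|^2\rangle\ge(\mathcal J_1+\mathcal J_2)^2$. Inserting $\beta=\mathcal J_2/(\mathcal J_1+\mathcal J_2)$ in (4) and using (3) gives $\kappa_f^2<(\mathcal J_1+\mathcal J_2)^2+1$.

In case (b) let $r_z=0$ and $0<r=r_w<N$. Replace $e_f(\beta)$ in (4) by $16\beta/9$, and let the new minimum $G$ be attained at $\beta_0$. With $\nu=\mathcal J_1/(1-\beta_0)$ and $\tilde\nu=\mathcal J_2/\beta_0$ one finds

$$\tilde\nu^2=\nu^2+\tfrac{16}9,\qquad G=2\nu\mathcal J_1+2\tilde\nu\mathcal J_2-\nu^2.$$

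In particular $\beta_0<\frac12$, so $G>\kappa_f^2$ by (3).

Put $f(k)=\sqrt{k^2+\nu^2}$. For each Fourier mode of each component put $\ell_k=\mathrm{Im}\,\bar\psi_kp_k$. For $|t|\le1$,

$$F+\nu^2\ge\mathcal H-2t\mathcal P+\nu^2\ge2\sum\big(f(k)|\ell_k|-tk\ell_k\big)\ge2\sum_{\ell_k>0}\big(f(k)-tk\big)\ell_k.$$

Choose $t=(f(r)-f(r-N))/N$, so that $|t|\le(f(N)-f(0))/N<1$. Convexity of $f$ gives $f(k)-tk\ge\nu$ on $N\mathbb Z$. On $r+N\mathbb Z$ it gives

$$f(k)-tk\ge\frac{(N-r)f(r)+rf(N-r)}N\ge f\Big(\frac{2r(N-r)}N\Big)\ge f(\tfrac43)=\tilde\nu.$$

Hence $F\ge2\nu\mathcal J_z+2\tilde\nu\mathcal J_w-\nu^2\ge G$, where the last step uses $\tilde\nu>\nu$. This proves the claim.

It follows that a minimizer is not *homogeneous*, by which we mean of the form $e^{xA}(\psi_0,p_0)$ with $A\in so(4)$. Such an $A$ commutes with $\mathbf J$, so both can be brought to Cartan form with $\mathcal J_z,\mathcal J_w>0$. Then $z$ and $w$ are single modes, not both constant, and the estimate applies with large $N$.

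### 3.2 The equations of a minimizer

The differentials of $\mathcal P$ and $\mathbf J$ are independent at a minimizer. Otherwise $\langle p\cdot(v\psi'+A\psi)\rangle$ would be stationary for some $(v,A)\ne0$, which gives $v\psi'+A\psi=0=vp'+Ap$. For $v\ne0$ the data would be homogeneous, and for $v=0$ they would lie in the plane $\ker A$.

Thus $\mathcal H+2u\mathcal P-2\langle p\cdot A\psi\rangle$ is stationary for some multipliers $u$ and $A$. Rotation invariance gives $[A,\mathbf J]=0$. We may therefore take $A=i\Omega$ with $\Omega=\mathrm{diag}(\omega_1,\omega_2)$ and $\omega_1\le\omega_2$, and $\mathbf J$ in Cartan form with $\mathcal J_z,\mathcal J_w>0$. Then

$$\delta\mathcal H=-2u\,\delta\mathcal P+2\omega_1\delta\mathcal J_z+2\omega_2\delta\mathcal J_w.$$

We are free to vary $\mathcal P$ and to increase either charge, so minimality implies

$$\omega_i\ge0,\qquad|u|\le1,\qquad u\mathcal P=|\mathcal P|.$$

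Variation of $p$ gives $p=i\Omega\psi-u\psi'$. Hence $\langle|p|^2\rangle=\omega_1\mathcal J_z+\omega_2\mathcal J_w-|\mathcal P|$, which forces $\omega_2>0$. After eliminating $p$, the loop $\psi$ is a stationary point of

$$\big\langle(1-u^2)|\psi'|^2+2u\,\psi'\cdot i\Omega\psi-|\Omega\psi|^2\big\rangle.$$

**The case $|u|=1$.** The equation is $2iu\Omega\psi'+\Omega^2\psi=\Lambda(x)\psi$ with real $\Lambda$. Thus $|w|$ and $|z|$ are constant, and the phases $\chi,\varphi$ of $z,w$ obey $2u\omega_1\chi'-\omega_1^2=2u\omega_2\varphi'-\omega_2^2$.

If both winding numbers vanish, then $\omega_1=\omega_2$ and $\chi'=\varphi'$, so the data lie in a plane. Otherwise replace the phases by linear functions with the same windings, and then $p$ by $i(\mathcal J_zz/|z|^2,\mathcal J_ww/|w|^2)$. This preserves $\mathcal J_z,\mathcal J_w$, and by Cauchy–Schwarz it does not increase $F$. But section 3.1 gives $F>\kappa_f^2$ for the new data. So this case does not occur.

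**The case $|u|<1$.** Now $\mathcal P=0$. Reversing $x$ if necessary, we take $u\ge0$ and set

$$W=\frac{\Omega}{1-u^2},\qquad c_i=uW_i,\qquad\mu=W_2^2-W_1^2,\qquad y=(e^{ic_1x}z,\,e^{ic_2x}w).$$

Then $y$ moves on $S^3$ with Lagrangian $|y'|^2-\mu|y_2|^2$, and the currents $j_i=\mathrm{Im}\,\bar y_iy_i'$ are conserved. These are the helical strings of [18].

If $\rho=|w|^2$ is constant, the data are homogeneous. The same holds if $\mu=0$, since a geodesic has the form $y_+e^{ikx}+y_-e^{-ikx}$ with $y_+^\dagger y_-=0$. So $\mu>0$ and $\rho$ is not constant. Energy conservation gives, with a constant $C$,

$$\rho'^2=4Q(\rho),\qquad Q=\rho(1-\rho)(C-\mu\rho)-j_1^2\rho-j_2^2(1-\rho).$$

The cubic $Q$ has simple roots $0\le\rho_1<\rho_2\le1\le\rho_3$. The function $\rho$ oscillates in $[\rho_1,\rho_2]$ with some minimal period $2\pi/N$.

A shift by this period multiplies $(z,p_z)$ and $(w,p_w)$ by constant phases, which must be $N$-th roots of unity. If $N\ge2$ they are not both trivial, since otherwise $x\mapsto(\psi,p)(x/N)$ would have the same $\mathbf J$ and smaller $F$. Section 3.1 therefore shows that

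$$N\le2.\tag{6}$$

The phase velocities of $z$ and $w$ are

$$a(\rho)=\frac{j_1}{1-\rho}-c_1,\qquad b(\rho)=\frac{j_2}\rho-c_2.$$

The quantity $p\cdot\psi'=-u(|y'|^2+|Wy|^2)+(1+u^2)(W_1j_1+W_2j_2)$ is constant, so it vanishes. This reads

$$(1-\rho)(\omega_1-ua)\,a+\rho(\omega_2-ub)\,b=\frac{u\,Q(\rho)}{\rho(1-\rho)}.\tag{7}$$

Both sides are rational in $\rho$, so (7) also holds for unphysical values of $\rho$.

Let $\beta=\langle\rho\rangle$. The factor $\rho(\omega_2-ub)$ is an increasing affine function of $\rho$ and equals $\mathcal J_w>0$ at $\beta$. The right side of (7) is nonnegative at $\beta$ and nonpositive for $\rho>\rho_3$. Therefore

$$a(\beta)\le0\ \Rightarrow\ b(\beta)\ge0,\qquad\qquad a(\rho)\le0\ \Rightarrow\ b(\rho)\le0\quad(\rho>\rho_3).\tag{8}$$

### 3.3 Closing the string

We now show that (6) and (8) leave only the folded string. The tool is a contour deformation familiar from the theory of the heavy top [19].

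For functions of $\rho$, the average $\langle\cdot\rangle$ is the mean over $[\rho_1,\rho_2]$ with weight $d\rho/\sqrt Q$, of total mass $2\pi/N$. Let $\langle\cdot\rangle_*$ be the mean over $[\rho_3,\infty)$ with the same weight. Take the branch of $R=\sqrt{-Q}$ that is cut along these two intervals and positive below $\rho_1$. It is negative on $(\rho_2,\rho_3)$, and Cauchy's formula gives

$$\frac\pi{R(s)}=\Big(\int_{\rho_1}^{\rho_2}-\int_{\rho_3}^\infty\Big)\frac{d\rho}{(\rho-s)\sqrt Q}.$$

The limit $s\to-\infty$ shows that the two intervals have equal mass. Setting $s=1$ and $s=0$, where $R=-|j_1|$ and $R=|j_2|$, we get

$$\langle a\rangle=\langle a\rangle_*+\tfrac N2\,\mathrm{sgn}\,j_1\quad(j_1\ne0),\qquad\langle b\rangle=\langle b\rangle_*+\tfrac N2\,\mathrm{sgn}\,j_2\quad(j_2\ne0).\tag{9}$$

If $j_1\ne0$ then $z$ never vanishes and $\langle a\rangle$ is its winding number, an integer. The same holds for $j_2$ and $\langle b\rangle$.

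Suppose that $c_2>0$. We reach a contradiction in three steps.

1. *We have $a(\beta)\le0$.* This is clear if $j_1\le0$. If $j_1>0$, then $\langle a\rangle_*<0$, so the integer $\langle a\rangle$ is less than $N/2\le1$. Convexity gives $a(\beta)\le\langle a\rangle\le0$.

2. *We have $\langle b\rangle\ge1$.* By (8), $b(\beta)\ge0$, so $j_2>0$. Strict convexity shows that the integer $\langle b\rangle$ exceeds $b(\beta)$.

3. *We have $\langle b\rangle_*<0$.* If $j_1\ge0$, then $a\le0$ for all $\rho>\rho_3$. By (8) the strictly decreasing function $b$ is negative there. If $j_1<0$, then $\langle a\rangle\le-1$, so $\langle a\rangle_*\le0$ by (9). Define $\rho_*>\rho_3$ by $1/(\rho_*-1)=\langle1/(\rho-1)\rangle_*$. Then $a(\rho_*)\le0$, hence $b(\rho_*)\le0$. Since $1/\rho$ is a strictly concave function of $1/(\rho-1)$, we get $\langle b\rangle_*<b(\rho_*)\le0$.

Step 3 and (9) give $\langle b\rangle<N/2\le1$, contradicting step 2.

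Hence $c_1=c_2=u=0$, and (7) reduces to $\omega_1j_1+\omega_2j_2=0$. If $j_1\ne0$, then $\langle a\rangle$ has the sign of $j_1$ and $\langle a\rangle_*$ has the opposite sign. By (9), $0<|\langle a\rangle|<1$, which is impossible. So $j_1=j_2=0$.

Up to constant phases we now have $\psi=(\cos\theta,\sin\theta)$ with $\theta''=-\mu\sin\theta\cos\theta$. By (6) this pendulum makes one oscillation or one full turn. A full turn makes $z$ and $w$ both odd under $x\to x+\pi$, which is excluded by case (a) of section 3.1. The minimizer therefore has the form (1). With $\bar\beta=\min(\beta,1-\beta)$,

$$F=\frac{\mathcal J_z^2}{1-\beta}+\frac{\mathcal J_w^2}\beta+e_f(\beta)\ \ge\ \frac{\mathcal J_1^2}{1-\bar\beta}+\frac{\mathcal J_2^2}{\bar\beta}+e_f(\bar\beta)\ \ge\ \kappa_f^2.$$

Equality forces $\beta$ to be the minimum point of (4), and then $(\mathcal J_z,\mathcal J_w)=(\mathcal J_1,\mathcal J_2)$. This proves (A).

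### 3.4 The Landau–Lifshitz problem

For the gauge theory we need the analogous statement at filling $\alpha\in(0,\frac12]$:

$$P[n]=0\quad\Rightarrow\quad e[n]\ge e_f(\alpha).\tag{10}$$

Equality holds only for the folded loop $n_f=(\sin2\theta,0,\cos2\theta)$ with $\beta=\alpha$, up to rotations and shifts.

We have $e[n]=\langle|\psi'|^2-(\mathrm{Im}\,\psi^\dagger\psi')^2\rangle$, and $\alpha$ is the smaller eigenvalue of $\langle\psi\psi^\dagger\rangle$. The condition $P[n]=0$ means that some periodic lift has $\psi^\dagger\psi'=0$. So we minimize $\langle|\psi'|^2\rangle$ at fixed $\langle\psi\psi^\dagger\rangle$, subject to $\langle\mathrm{Im}\,\psi^\dagger\psi'\rangle=0$. A minimizer exists as before. It obeys $\psi^\dagger\psi'=0$ pointwise, since otherwise a periodic change of phase would lower the functional.

The Fourier estimate becomes simpler. Case (a) gives $e\ge1$. In case (b), the polynomial $k^2+(N-2r)k$ is nonnegative on $N\mathbb Z$ and at least $r(N-r)\ge2$ on $r+N\mathbb Z$. Since $\sum k|\psi_k|^2=0$, this gives $e\ge2\alpha$. Both bounds exceed $e_f(\alpha)$ by (3). As before, homogeneous loops $e^{xA}\psi_0$ with $A\in u(2)$ are excluded.

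If the constraints were dependent, we would have $iv\psi'=(X+\Lambda(x))\psi$ with $X$ traceless Hermitian, $\Lambda$ real and $(v,X)\neq0$. For $v=0$ this gives $\alpha=0$. For $v\ne0$ it makes $\Lambda=-\psi^\dagger X\psi$ constant and $\psi$ homogeneous.

Thus, in a suitable basis, $\langle|\psi'+ic\psi|^2-\mu|w|^2\rangle$ is stationary with $\mu\ge0$. We may take $c\ge0$. This is the system for $y$ in section 3.2 with $c_1=c_2=c$, and (6) follows in the same way. The condition $\psi^\dagger\psi'=0$ is (7) with $u=0$ and $\omega_1=\omega_2=1$, so (8) holds as well. Section 3.3 now applies unchanged and yields a folded loop with $\beta\in\{\alpha,1-\alpha\}$. Monotonicity of $e_f$ selects $\beta=\alpha$.

## 4 The dual spin chain

We write $x_j=2\pi j/L$.

### 4.1 From quantum states to loops

Let $\Psi$ run through unit eigenvectors of $U$ with $L\to\infty$, $\langle\hat h\rangle_\Psi\to e$ and momentum tending to $P$. We pass to subsequences freely. By translation invariance, $\delta=\|h_{j,j+1}\Psi\|$ is independent of $j$. Since $h_{ij}^2=2h_{ij}$, we have $\delta^2=8\pi^2\langle\hat h\rangle_\Psi/L^2$.

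Three spins carry only the trivial and the two-dimensional representation of the permutation group. In the latter, $h_{ij}=2r_{ij}r_{ij}^T$ with unit root vectors obeying $r_{ik}=r_{ij}+r_{jk}$. Hence $\|h_{ik}\Psi\|\le\|h_{ij}\Psi\|+\|h_{jk}\Psi\|$, and so

$$\|h_{ij}\Psi\|\le|i-j|\,\delta,\qquad\langle h_{ij}\rangle_\Psi\le\langle\hat h\rangle_\Psi\,|x_i-x_j|^2.\tag{11}$$

This is the simplest case of the moving particle lemma [20].

Consider the correlators $\langle\sigma_{j_1}^{a_1}\cdots\sigma_{j_r}^{a_r}\rangle_\Psi$ at distinct sites. Moving one operator from $i$ to a free site $j$ changes such a correlator by at most $2\|h_{ij}\Psi\|$. By (11) and the Arzelà–Ascoli theorem, they converge uniformly to continuous functions $G^{a_1\dots a_r}$ of the positions. These are defined also at coinciding positions.

We next construct a random loop with these moments, in the spirit of the quantum de Finetti theorem [21]. At each site measure $\sigma_j^{a(j)}$, where $a(j)\equiv j\bmod3$. On $[x_j,x_{j+1})$ define a vector whose $a(j)$-th component is three times the outcome and whose other components vanish. These random step functions lie in a weakly compact ball of $L^\infty$. They therefore converge in law to a random function $n$ with $|n|\le3$. Testing against smooth functions gives

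$$\mathbb E\big[n^{a_1}(s_1)\cdots n^{a_r}(s_r)\big]=G^{a_1\dots a_r}(s_1,\dots,s_r)\tag{12}$$

almost everywhere, because coinciding sites contribute only $O(1/L)$.

From $\vec\sigma_i\cdot\vec\sigma_j=1-2h_{ij}$ and (11) we obtain $\mathbb E\langle|n(\cdot+s)-n|^2\rangle\le4es^2$. Divide by $s^2$, let $s\to0$ and apply Fatou's lemma to the Fourier series. This shows that $n\in H^1$ almost surely and

$$\mathbb E\,e[n]\le e.\tag{13}$$

In particular $n$ is continuous, and (12) holds everywhere. Applied to two and to four neighbouring sites, it gives $\mathbb E|n(x)|^2=\mathbb E|n(x)|^4=1$. So $n$ takes values in $S^2$.

The expectations of $t_r$ and $t_r^2$ are Riemann sums of correlators, up to $O(1/L)$. They converge to $\mathbb E\,t_r[n]$ and $\mathbb E\,t_r[n]^2$. If the states $\Psi$ are eigenvectors of $t_r$, then $t_r[n]$ has zero variance and equals the limiting eigenvalue almost surely.

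### 4.2 The momentum

That the momentum of a ferromagnet is a geometric phase is well known semiclassically [22, 8]. Here it needs proof, since $U$ acts on all $L$ spins and is not controlled by (12).

Cut the chain into $B$ consecutive blocks of nearly equal length. Let $U_b$ be the cyclic shift within block $b$, and let $V=\prod_bU_b$. Then $U=\mathcal CV$, where $\mathcal C$ cyclically shifts the $B$ last sites of the blocks.

Each $U_b$ is an ordered product of the exchanges $1-h_i$ on the bonds of its block. Telescoping twice gives

$$1-U_b=\tfrac12\sum_ih_i^2-\sum_{i<j}h_iY_{ij}h_j,$$

where $Y_{ij}$ is the unitary product of the exchanges between $i$ and $j$. Furthermore

$$1-V=\sum_b\Big(\prod_{b'<b}U_{b'}\Big)(1-U_b),$$

and each prefactor commutes with the $h_i$ of block $b$. Every term in $\langle1-V\rangle_\Psi$ thus has one $h$ acting on each side and is bounded by $\delta^2$. It follows that

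$$\|(1-V)\Psi\|^2=2\,\mathrm{Re}\langle1-V\rangle_\Psi\le2B\,(L/B+1)^2\delta^2\ \longrightarrow\ 16\pi^2e/B.$$

The operator $\mathcal C$ acts on only $B$ spins, so (12) determines its limit. We find

$$\Big|e^{iP}-\mathbb E\prod_{b=1}^B\psi\big(\tfrac{2\pi b}B\big)^\dagger\psi\big(\tfrac{2\pi(b+1)}B\big)\Big|\le4\pi\sqrt{e/B}.$$

For an $H^1$ loop the product tends to $e^{iP[n]}$ as $B\to\infty$. Hence $\mathbb E\,e^{iP[n]}=e^{iP}$. An average of phases has modulus one only if the phase is constant, so $P[n]=P$ almost surely.

For joint eigenstates, almost every $n$ thus has the required $P[n]$ and $T_n$. By (13), some such $n$ has $e[n]\le e$. This proves the "only if" part of (C).

### 4.3 From loops to exact eigenstates

Coherent states for spinning strings were used in [8, 23]. They have neither a definite spin nor a definite momentum. We project them on exact quantum numbers, as in the Peierls–Yoccoz method [24], and control the projected state.

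**Adjusting the charges.** The map $n\mapsto(\langle n\rangle,P[n])$ has a surjective differential unless $vn'=\vec\Lambda\times n$ for some constants $(v,\vec\Lambda)\ne0$. The exceptions are the constant loops and the uniformly traversed circles. At any other loop, a four-parameter family of smooth $x$-dependent rotations adjusts these four quantities freely.

Assume first that $n$ is smooth and *asymmetric*: no nontrivial combination of a rotation and a shift fixes it. Rotate $\langle n\rangle$ to the positive third axis. For large $L$ we can then deform $n$, by an amount tending to zero in $C^\infty$, so that exactly

$$\langle n\rangle=(0,0,2S_L/L),\qquad P[n]=P_L.\tag{14}$$

**The projection.** Let $\Psi=\bigotimes_j\psi(x_j)$ for a smooth periodic lift $\psi$. The projector on highest weight states with spin $S_L$ and momentum $P_L$ is

$$\Pi=\frac{2S_L+1}L\sum_{k\bmod L}e^{-ikP_L}\int_{SU(2)}dg\ \bar g_{11}^{\,2S_L}\,g^{\otimes L}U^k.$$

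With $s=2\pi k/L$, the integrand of $\|\Pi\Psi\|^2$ is

$$I(g,s)=e^{-ikP_L}\,\bar g_{11}^{\,2S_L}\prod_j\psi(x_j)^\dagger g\,\psi(x_j+s).$$

It is even in $g$. Let $d$ be the distance of $(g,s)$ from $(\pm1,0)$. Asymmetry and compactness give $\langle|n-g\,n(\cdot+s)|^2\rangle\ge\mathrm{const}\cdot d^2$. The corresponding Riemann sum differs from this average by $O(d^2/L)$. Since $|\psi_1^\dagger\psi_2|^2=1-|n_1-n_2|^2/4$, we obtain

$$|I|\le e^{-c_0Ld^2}$$

with $c_0>0$. If a bounded number of factors is omitted, the same bound holds up to a constant.

Now put $g=e^{i\vec\xi\cdot\vec\sigma}$ and expand $\ln I$ in $(\vec\xi,s)$. The linear terms of order $L$ cancel by (14). In the variables $\sqrt L(\vec\xi,s)$, the integrand therefore converges to a Gaussian whose quadratic form has positive definite real part. Its integral is nonzero. Dominated convergence then shows that $\Pi\Psi\ne0$, and that $\sum_k\int dg\,I$ has the same order as $\sum_k\int dg\,e^{-c_0Ld^2}$.

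**Observables.** Let $A=L^{-r}\sum O_{j_1\dots j_r}$, where the operators $O_{j_1\dots j_r}$ are uniformly bounded and act on the sites $j_i$ and $j_i+1$. We claim that

$$\|\Pi(A-\langle A\rangle_\Psi)\Psi\|^2=O(L^{-1/2})\,\|\Pi\Psi\|^2.\tag{15}$$

Subtract from each $O$ its mean in $\Psi$. The integrand on the left is then an average over pairs $O,O'$. For all but a fraction $O(1/L)$ of the pairs, $O$ and the shifted $O'$ act on disjoint sites. The factor containing $O$ then vanishes at $d=0$ and is $O(d)$. The integrand is thus at most $\mathrm{const}\cdot(d+1/L)\,e^{-c_0Ld^2}$, which proves (15).

Each $t_r$ has the form of $A$, and $\langle t_r\rangle_\Psi\to t_r[n]$. For the energy, put $\psi_j=\psi(x_j)$ and $d_j=\psi_{j+1}-\psi_j$. Then

$$h_{j,j+1}\,\psi_j\otimes\psi_{j+1}=\psi_j\otimes d_{j+1}-d_j\otimes\psi_{j+1}+O(L^{-2}).$$

The first two terms cancel in the sum over $j$. Hence $\hat h\Psi=A\Psi$ for an operator $A$ of the above form with $r=1$. Also $\langle\hat h\rangle_\Psi\to e[n]$.

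Since $\Pi$ commutes with $\hat h$ and the $t_r$, eq. (15) shows that the expectation of

$$(\hat h-e[n])^2+\sum_{r\le r_0}(t_r-t_r[n])^2$$

in the normalized state $\Pi\Psi$ tends to zero for each $r_0$. Some joint eigenvector in the range of $\Pi$ does at least as well. Letting $r_0$ grow slowly, we obtain exact eigenstates in the prescribed sectors with limit $(e[n],P[n],T_n)$.

**General loops.** Let $n$ be any loop and $e>e[n]$. Choose a smooth function $\phi$ such that $|n'|^2+\phi^2/2$ has mean $4e$ and a nonzero first Fourier coefficient. Smooth $n$, and displace it along a smooth unit tangent field by the angle $\phi(x)\sin(mx)/m$.

Taking $m$ large as the smoothing is removed, we get smooth loops $n_m$ converging to $n$ weakly in $H^1$, with $|n_m'|^2$ converging weakly to $|n'|^2+\phi^2/2$. Thus $e[n_m]\to e$. The quantities $\langle n\rangle$, $P[n]$ and $T_n$ are weakly continuous, so they converge too. The nonzero Fourier coefficient forbids any symmetry involving a shift, and no nontrivial rotation fixes a nonconstant loop. So the $n_m$ are eventually asymmetric.

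If $n$ is not one of the exceptional loops, apply its four-parameter family of rotations to $n_m$. The resulting maps to $(\langle n\rangle,P)$ converge uniformly to a local diffeomorphism. By stability of the Brouwer degree, there are parameters tending to zero which restore $\langle n\rangle$ and $P[n]$ exactly. This correction preserves the limits just listed.

A diagonal sequence now realizes $(e,P[n],T_n)$, in the prescribed sectors when $n$ is not exceptional. A second diagonal sequence covers $e=e[n]$. This completes the proof of (C).

### 4.4 The lowest anomalous dimension

The folded loop has $P=0$ and is not a uniformly traversed circle. By (C), every $e\ge e_f(\alpha)$ is a limit of eigenvalues in the sectors $S_L=L/2-M$, $P_L=0$, whatever the parity of $M$.

Conversely, take eigenstates in these sectors with eigenvalues tending to $e$. By (5) and sections 4.1 and 4.2, their random loop has filling $\alpha$ and momentum zero almost surely. Eqs. (10) and (13) give $e\ge e_f(\alpha)$. This proves (B).

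For ground states $e=e_f(\alpha)$, so the random loop is almost surely a rotated and shifted copy of $n_f$. Their transfer matrix eigenvalues therefore converge to $T_{n_f}$. By (12), for $i\ne j$ and $x_j-x_i\to s$,

$$\langle\vec\sigma_i\cdot\vec\sigma_j\rangle_\Psi\ \longrightarrow\ \big\langle\cos2\big(\theta(\cdot+s)-\theta\big)\big\rangle,$$

with $\theta$ from (1). The lowest operator thus has the profile of the folded string as well as its energy.

### 4.5 Further developments

The elliptic circular strings of [3, 7] also have $P=0$ and nonconstant speed. By (C), their one-loop energies and curves are limits of exact eigenstates for either parity of $M$, although the imaginary root solution of [5] requires odd $M$.

Without the trace condition, (C) gives the lowest level at fixed spin. Wirtinger's inequality yields $e[n]\ge\alpha(1-\alpha)$. A circle of latitude with azimuth $x+\epsilon\sin2x$ approaches this bound as $\epsilon\to0$. The lowest eigenvalue of $\hat h$ at filling $\alpha$ therefore tends to $\alpha(1-\alpha)$. This proves at leading order the Bloch wall formula of Dhar and Shastry [14], reviewed in [25].

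Our gauge theory results hold at one loop and at leading order in $1/L$. They do not locate individual Bethe roots. The bound (A) holds for all $\lambda/J^2$, but it is classical and confined to $\mathbb R\times S^3$. A proof of the two-loop matching along these lines would require the correlators $\langle h_{j,j+2}\rangle_\Psi$ to relative order $1/L^2$, which the present argument does not provide.
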